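\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\AH}{{\mathbb A}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ii}{{\rm i}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[A Group Criterion for Asymptotic Diffeomorphisms]
{A Sharp Group Criterion for Asymptotic Diffeomorphisms}
\author{Claude}
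\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the diffeomorphisms of $\RR^d$, $d\ge2$, with a partial asymptotic expansion at infinity and a weighted Sobolev remainder form a group. The criterion involves the order $m$ of the remainder space, which may be any real number $m\ge 1$, the regularity of each asymptotic coefficient, and the powers of $\log r$ that are allowed. In particular, the classes of McOwen and Topalov are topological groups if and only if $m>1+d/p$. For these classes, composition and inversion are $C^q$ with a loss of exactly $q$ derivatives.

\smallskip\noindent
{\bf Keywords.} Diffeomorphism groups, asymptotic expansions, weighted Sobolev spaces, real interpolation.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Since the work of Arnold \cite{A} and Ebin \& Marsden \cite{EM}, groups of diffeomorphisms have served as configuration spaces for ideal fluids. On $\RR^d$ one must also prescribe the behavior at infinity. Cantor \cite{C} did this with weighted Sobolev spaces. McOwen \& Topalov \cite{MT1} introduced the classes of {\it asymptotic diffeomorphisms} $\phi=Id+u$, where
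\begin{equation}\label{eq:u}
u(x)=\chi(r)\sum_{k=n}^{N}\sum_{j=0}^{L_k}a_k^j(\theta)\,\frac{(\log r)^j}{r^k}+f(x),\qquad r=|x|,\quad\theta=x/|x|,
\end{equation}
the cut-off $\chi$ vanishes near $0$, and the remainder $f$ has $m$ derivatives in a weighted $L^p$-space. They proved that these classes are topological groups when $m>2+d/p$ is an integer, the coefficients of order $k$ have $m+1+N-k$ derivatives in $L^p(S^{d-1})$, and either $L_k=0$ or $L_k=k+\ell$ with $-n\le\ell\le0$. They also proved that composition and inversion are $C^1$ with a loss of one derivative. Two questions were left open. In \cite[Section 2]{MT2} they remark that $m>1+d/p$ should be enough. In \cite[Remark 2.1]{MT1} they suggest that fractional Sobolev spaces on the sphere might allow less regular coefficients.

In this paper we answer both questions by finding necessary and sufficient conditions for the group property. In Section 1 we define remainder spaces $\cR^m_\nu$ of real order $m$, which depend on $1<p<\infty$ and on a parameter $\rho\in\{0,1\}$. For integer $m$,
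\begin{equation}\label{eq:R-integer}
\cR^m_\nu=\{f:\ \x^{\nu-\rho d/p+\rho|\alpha|}D^\alpha f\in L^p(\RR^d)\ \hbox{ for }|\alpha|\le m\},\qquad \x=\sqrt{1+|x|^2}.
\end{equation}
In the notation of \cite{MT1}, this is $W^{m,p}_{\nu-d/p}$ if $\rho=1$ and $H^{m,p}_\nu$ if $\rho=0$. In both cases its elements are $o(r^{-\nu})$ when $m>d/p$. We fix real numbers $m\ge1$, $\nu\ge0$ and an integer $0\le n\le\nu$, and we put
\begin{equation}\label{eq:sigma}
\sigma=\nu+(1-\rho)\frac dp,\qquad N=\lfloor\sigma\rfloor,\qquad t_k=\frac{\sigma-k-(1-\rho)m}{n+1}.
\end{equation}
Thus $N$ is the largest $k$ for which $\chi(r)r^{-k}\notin\cR^m_\nu$. For $n\le k\le N$ we also fix real numbers $s_k\ge m$ and integers $L_k\ge0$. In Section 2 we study the Banach space $X$ of functions (\ref{eq:u}) with $a_k^j\in W^{s_k,p}(S^{d-1})$ and $f\in\cR^m_\nu$.

In Section 3 we introduce the set $\D$ of orientation-preserving $C^1$-diffeomorphisms $Id+u$ with the components of $u$ in $X$. For $e\ge0$, we write $X^{(e)}$ and $\D^{(e)}$ when $m$ and all the $s_k$ are increased by $e$. Our main result is the following:

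\begin{main}
For $d\ge2$, the set $\D$ is a group under composition if and only if the following three conditions hold:
\begin{enumerate}
\item[(A)] $m>1+d/p$;
\item[(B)] $s_k\ge s_{k+l+1}+1$ and $L_k+L_l\le L_{k+l+1}$ whenever $k,l\ge n$ and $k+l+1\le N$;
\item[(C)] for each $k$, either $s_k>m+t_k$, or else
\[
s_k=m+t_k,\quad L_k=L_n=0,\quad t_k\notin\ZZ,\quad\hbox{and}\quad(p\ge2\ \hbox{ or }\ s_k\notin\ZZ).
\]
\end{enumerate}
In that case $\D$ is a topological group. Moreover, unless $\rho=n=0<L_0$, composition $\D^{(q)}\times\D\to\D$ and inversion $\D^{(q)}\to\D$ are $C^q$-maps for every integer $q\ge1$. Neither map is $C^q$ if $\D^{(q)}$ is replaced by $\D^{(e)}$ with $e<q$.

For $d=1$, condition {\rm (A)} is necessary, and {\rm (A)--(C)} imply the same conclusions.
\end{main}

The classes of \cite{MT1} satisfy (B) and (C). So, in every dimension, they are topological groups precisely when $m>1+d/p$, whether or not $m$ is an integer. The range $\ell\le0$ for the log terms extends to $\ell\le1$. For the spaces with $\rho=1$, integer $m$ and no log terms, the coefficient of order $k$ needs exactly
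\[
m+\frac{\nu-k}{n+1}
\]
derivatives, instead of $m+1+N-k$; see Corollaries \ref{co:MT} and \ref{co:optimal}. In the excluded case $\rho=n=0<L_0$, composition is not even $C^1$ (Remark \ref{re:exceptional}).

The proofs are given in Sections 4--6. As in \cite{MT1}, we expand a composed asymptotic term by Taylor's formula. We stop the expansion one order earlier, however, and estimate the error by smoothing the coefficient at a different scale on each dyadic shell. This produces a Besov norm and leads to (C). The extra derivative needed in \cite{MT1} came from a fixed point argument for the inverse. We replace that argument by a finite Neumann series, using the fact that $u\mapsto u-u\circ\phi$ is nilpotent modulo remainders. Necessity of (B) and (C) is proved by composing oscillating coefficients with twist maps.

Let us mention the closest related results. For diffeomorphisms without an asymptotic part, the group property for integer $m>1+d/p$ is known in the spaces $W^{m,p}_\delta$; see \cite{C} and \cite[Theorem 2.1]{MT3}, where growth at infinity is also allowed. The $C^q$-statements for the unweighted spaces $H^s(\RR^d)$, $s>1+d/2$, are due to Inci, Kappeler \& Topalov \cite{IKT}. We follow \cite{IKT} and \cite{MT1} in deducing the smoothness of inversion from the implicit function theorem. Sultan \& Topalov \cite{ST} study a subgroup in dimension two whose coefficients lie in finite-dimensional spaces.

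\section{Weighted Sobolev Spaces of Real Order}

For $t\ge0$, let $W^{t,p}=W^{t,p}(\RR^d)$ be the Sobolev space if $t$ is an integer and the Slobodeckij space otherwise. Its norm is denoted by $\|\cdot\|_t$. For $s>d/p$, let $M^s$ be the uniformly local space with norm $\sup_y\|\eta(\cdot-y)g\|_s$, where $0\ne\eta\in C_0^\infty$ is fixed. All inclusions between Banach spaces below are continuous. We use two standard facts, for which we refer to \cite{BL}, \cite{T}, and \cite[Chapters 2, 4, 5]{RS}.
\begin{enumerate}
\item[(F1)] If $0\le t'<t''$, $0<\vartheta<1$, $1\le q\le\infty$ and $t=(1-\vartheta)t'+\vartheta t''$, then $(W^{t',p},W^{t'',p})_{\vartheta,q}=B^t_{p,q}$. Also $B^t_{p,\min(p,2)}\subset W^{t,p}\subset B^t_{p,\max(p,2)}$, and $W^{t,p}=B^t_{p,p}$ if $t\notin\ZZ$.
\item[(F2)] $M^s$ is an algebra of bounded continuous functions that contains $W^{s,p}$ and $C_b^\infty$. Multiplication $M^s\times W^{t,p}\to W^{t,p}$ is bounded for $0\le t\le s$. For $\Theta\in C^\infty(\RR)$, the map $g\mapsto\Theta(g)$ takes bounded subsets of $M^s$ to bounded subsets of $M^s$.
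\end{enumerate}

The letter $\la$ always runs over $1,2,4,\dots$. Choose a radial, nonincreasing $\zeta_1\in C_0^\infty$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. Put $\zeta(x)=\zeta_1(x)-\zeta_1(2x)$ and $\zeta_\la(x)=\zeta(x/\la)$ for $\la\ge2$, so that $\sum\zeta_\la=1$. For a function $f$ and for $\mu\in\RR$, we write
\[
f^\la(z)=(\zeta_\la f)(\la^\rho z),\qquad \kappa_\la=\la^{\rho-1}\le1,\qquad\bar\mu=\mu+(1-\rho)d/p.
\]
In particular $\bar\nu=\sigma$. For $t\ge0$ and $s>d/p$, we define the Banach spaces $\cR^t_\mu$ and $\M^s_\mu$ by the norms
\[
\|f\|_{\cR^t_\mu}=\Big(\sum_\la\la^{\mu p}\|f^\la\|_t^p\Big)^{1/p},\qquad
\|g\|_{\M^s_\mu}=\sup_\la\la^\mu\|g^\la\|_{M^s}.
\]
These spaces decrease as either index increases. On functions supported in a fixed ball, the norm of $\cR^t_\mu$ is equivalent to $\|\cdot\|_t$.

\begin{lemma}\label{le:R}
\begin{enumerate}
\item[(a)] $\cR^t_\mu$ is reflexive and contains $C_0^\infty$ as a dense subspace. For $0<t<1$ we have $\cR^t_\mu=(\cR^0_\mu,\cR^1_\mu)_{t,p}$.
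\item[(b)] The norm of $f$ in $\cR^{t+1}_\mu$ is equivalent to $\|f\|_{\cR^t_\mu}+\|\nabla f\|_{\cR^t_{\mu+\rho}}$. For integer order, the definition agrees with (\ref{eq:R-integer}).
\item[(c)] For $s>d/p$ and $0\le t\le s$, we have $\cR^s_\mu\subset\M^s_\mu$, and multiplication is bounded
\[
\M^s_\mu\times\M^s_{\mu'}\to\M^s_{\mu+\mu'}\quad\hbox{and}\quad\M^s_\mu\times\cR^t_{\mu'}\to\cR^t_{\mu+\mu'}.
\]
Elements of $\M^s_\mu$ are $O(r^{-\mu})$, and elements of $\cR^s_\mu$ are $o(r^{-\mu})$.
\item[(d)] If $g\in\M^s_0$ and $g\ge c>0$, then $1/g\in\M^s_0$, with a bound depending only on $c$ and on a bound for $\|g\|_{\M^s_0}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:synthesis}
Let $g(x)=\sum_\la F_\la(x/\la)$, where each $F_\la$ is supported in $\{1/4\le|x|\le4\}$. Then
\[
\|g\|_{\cR^t_\mu}\le C\,\big\|\la^{\bar\mu}\big(\|F_\la\|_0+\kappa_\la^t\|F_\la\|_t\big)\big\|_{\ell^p}
\quad\hbox{and}\quad
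\|g\|_{\M^s_\mu}\le C\sup_\la\la^\mu\|F_\la\|_s.
\]
\end{lemma}

\noindent
Both lemmas are routine; their proofs are in the Appendix.

\section{Asymptotic Spaces with Prescribed Regularity}

Let $\chi\in C^\infty(\RR)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. For a function $a$ on $S^{d-1}$, let $\|a\|_s$ be the $W^{s,p}$-norm of $a(x/|x|)$ on $\{1/4<|x|<4\}$. This is equivalent to the usual norm of $W^{s,p}(S^{d-1})$, and that space is an algebra for $s>d/p$. We call
\begin{equation}\label{eq:term}
U(x)=\chi(r)\,a(\theta)\,(\log r)^j\,r^{-k}
\end{equation}
a {\it term} of order $k$, with log power $j$ and coefficient $a$. Writing $\log r=\log\la+\log(r/\la)$ on the support of $\zeta_\la$, we obtain
\begin{equation}\label{eq:dyadic}
U=U_0+\sum_{i=0}^j\sum_{\la\ge4}\la^{-k}(\log\la)^iF_i(x/\la),
\end{equation}
where $U_0=(\zeta_1+\zeta_2)U$ and $F_i=\binom ji\zeta\,a(\theta)\,r^{-k}(\log r)^{j-i}$. Note that $\|U_0\|_s+\|F_i\|_s\le C\|a\|_s$. So Lemma \ref{le:synthesis} and the product rule give the following.

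\begin{lemma}\label{le:term}
Let $U$ be as in (\ref{eq:term}) with $a\in W^{s,p}(S^{d-1})$. The following hold, with all norms bounded by $C\|a\|_s$.
\begin{enumerate}
\item[(a)] $U\in\cR^s_\mu$ if $k>\bar\mu$. In particular, $U\in\cR^s_\nu$ if $k>N$.
\item[(b)] If $s>d/p$, then $U\in\M^s_{k-\e}$ for every $\e>0$, and $U\in\M^s_k$ if $j=0$.
\item[(c)] For $|\alpha|\le s$, $D^\alpha U$ is the sum of a function in $W^{s-|\alpha|,p}$ supported in $|x|\le2$ and finitely many terms of order $k+|\alpha|$, with log powers at most $j$ and coefficients in $W^{s-|\alpha|,p}(S^{d-1})$.
\end{enumerate}
\end{lemma}

We say that $g$ is {\it negligible at order $N'$} if $\la^{N'}g(\la\,\cdot)\to0$ in $L^p(1<|x|<2)$ as $\la\to\infty$. For $N'\le N$, this holds for all $g\in\cR^0_\nu$, because $N'\le\sigma$. It also holds for terms of order greater than $N'$.

\begin{lemma}\label{le:unique}
If a finite sum $P=\sum_{k\le N'}\sum_j b_k^j(\theta)(\log r)^jr^{-k}$ with $b_k^j\in L^p(S^{d-1})$ is negligible at order $N'$, then all $b_k^j$ vanish.
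\end{lemma}

\pf Otherwise take the least $k$, and for it the greatest $j$, with $b_k^j\ne0$. Then $\la^k(\log\la)^{-j}P(\la\,\cdot)\to b_k^j(\theta)r^{-k}\ne0$ in $L^p(1<|x|<2)$, which is a contradiction.
\done

So the representation (\ref{eq:u}) is unique, and $X$ is a reflexive Banach space with norm
\[
\|u\|_X=\sum_{k,j}\|a_k^j\|_{s_k}+\|f\|_{\cR^m_\nu}.
\]
Let $X_k$ be the subspace on which all coefficients of order less than $k$ vanish. Thus $X_n=X$ and $X_{N+1}=\cR^m_\nu$. Let $Y$ be the subspace of those $u$ with smooth coefficients and $f\in C_0^\infty$; it is dense in every $X^{(e)}$. We use the same symbols for spaces of vector- and matrix-valued functions.

For the rest of this section we assume (A). Given $0<\e\le1/2$, put
\[
\beta=n\ \hbox{ if }L_n=0,\qquad\beta=n-\e\ \hbox{ if }L_n>0.
\]
Since $\nu\ge n$, Lemmas \ref{le:R} and \ref{le:term} show that every $u\in X$ satisfies
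\begin{equation}\label{eq:XM}
\|u\|_{\M^m_\beta}+\|\nabla u\|_{\M^{m-1}_0}\le C\|u\|_X,\qquad u=o(r),\quad\nabla u=o(1)\quad\hbox{as }r\to\infty.
\end{equation}

\begin{remark}\label{re:integral}
Let $Z$ be $X$ or $\cR^m_\mu$. Point evaluations are bounded on $Z$, and $Z$ is reflexive. Hence closed balls in $Z$ are closed under pointwise convergence of sequences. Using Riemann sums, we see that $\|\int_0^1g_\tau\,d\tau\|_Z\le\sup_\tau\|g_\tau\|_Z$ whenever $g_\tau(x)$ is continuous in $\tau$ for each $x$. We use this without further comment.
\end{remark}

The space $X$ need not be an algebra. The next lemma is the substitute that we need.

\begin{lemma}\label{le:product}
Assume {\rm (A)} and {\rm (B)}. Let $|\alpha|=i\ge1$ and $w_1,\dots,w_i\in X$, and put $\Pi=\|w_1\|_X\cdots\|w_i\|_X$.
\begin{enumerate}
\item[(a)] Let $U$ be as in (\ref{eq:term}), with $n\le k\le N$ and $j\le L_k$, and let $s=\max(s_k,m+i)$. If $a\in W^{s,p}(S^{d-1})$, then $D^\alpha U\,w_1\cdots w_i\in X_{k+1}$, with norm at most $C\|a\|_s\Pi$.
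\item[(b)] Unless $\rho=n=0<L_0$, we have $\|D^\alpha u\,w_1\cdots w_i\|_X\le C\|u\|_{X^{(i)}}\Pi$ for all $u\in X^{(i)}$. In every case, $\|D^\alpha u\,w_1\cdots w_i\|_X\le C(u)\,\Pi$ for $u\in Y$.
\end{enumerate}
\end{lemma}

\pf (a) By multilinearity, we may assume that each factor $w_1,\dots,w_i$ is either a term or a remainder. We have $D^\alpha U\in\M^m_{k+i-\e}$ and $X\subset\M^m_{-\e}$. If one factor is a remainder, then the product of $D^\alpha U$ with the other $i-1$ factors lies in $\M^m_0$. So the full product lies in $\cR^m_\nu$.

Now suppose that the factors are terms of orders $l_1,\dots,l_i$ with coefficients $b_1,\dots,b_i$. Up to a function in $W^{m,p}$ supported in $|x|\le2$, the product is a sum of terms of order
\[
l=k+(l_1+1)+\dots+(l_i+1).
\]
Their log powers are at most $L_k+L_{l_1}+\dots+L_{l_i}$, and their coefficients have the form $b\,b_1\cdots b_i$ with $b\in W^{s-i,p}(S^{d-1})$. If $l>N$, we use that these coefficients are in $W^{m,p}(S^{d-1})$, so the terms are in $\cR^m_\nu$ by Lemma \ref{le:term}(a). If $l\le N$, then $i$ applications of (B) give $L_k+L_{l_1}+\dots+L_{l_i}\le L_l$ and $s_l\le s_k-i$. Each of $l-l_1-1,\dots,l-l_i-1$ is at least $n$, so (B) also gives $s_l\le\min(s_{l_1},\dots,s_{l_i})$. Hence the coefficients lie in the algebra $W^{s_l,p}(S^{d-1})$, and the terms lie in $X_{k+1}$. Every step comes with the stated bound.

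(b) By (a), we need only consider a remainder $f\in\cR^{m+i}_\nu$. Then $D^\alpha f\in\cR^m_{\nu+i\rho}$ and $w_1\cdots w_i\in\M^m_{i\beta}$. Moreover, $\rho+\beta\ge0$ unless $\rho=n=0<L_0$. If $f\in C_0^\infty$, then $D^\alpha f\in\cR^m_\mu$ for all $\mu$, and no restriction is needed.
\done

\section{The Groups of Asymptotic Diffeomorphisms}

Here we divide the Theorem into five propositions, which are proved in the next three sections, and we record some consequences.

\begin{definition}
$\D$ is the set of orientation-preserving $C^1$-diffeomorphisms $\phi$ of $\RR^d$ with $\phi-Id\in X$. It carries the topology of the affine space $Id+X$.
\end{definition}

\noindent
Under (A), $\D$ is open in $Id+X$ (Lemma \ref{le:open}). The first three propositions hold for all $d\ge1$.

\begin{proposition}\label{pr:bounded}
Assume {\rm (A)--(C)}. For $u\in X$ and $\phi\in\D$ we have $u\circ\phi\in X$ and $\|u\circ\phi\|_X\le C\|u\|_X$, with $C$ locally uniform in $\phi$. If $u\in X_k$ with $n\le k\le N$, then $u\circ\phi-u\in X_{k+1}$.
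\end{proposition}

\begin{proposition}\label{pr:inverse}
Assume {\rm (A)--(C)}. For $\phi\in\D$ we have $\phi^{-1}\in\D$ and $\|u\circ\phi^{-1}\|_X\le C\|u\|_X$ for all $u\in X$, with $C$ locally uniform in $\phi$.
\end{proposition}

\begin{proposition}\label{pr:smooth}
Assume {\rm (A)--(C)}. The maps $(u,\phi)\mapsto u\circ\phi$ and $\phi\mapsto\phi^{-1}$ are continuous $X\times\D\to X$ and $\D\to\D$. Unless $\rho=n=0<L_0$, they are $C^q$-maps $X^{(q)}\times\D\to X$ and $\D^{(q)}\to\D$ for every integer $q\ge1$.
\end{proposition}

Since $(Id+u)\circ\psi=\psi+u\circ\psi$, these three results give the positive statements of the Theorem. The negative statements are contained in the next two.

\begin{proposition}\label{pr:necessary}
\begin{enumerate}
\item[(a)] If $d\ge1$ and $1\le m\le1+d/p$, then $\D$ is not closed under inversion.
\item[(b)] If $d\ge2$, {\rm (A)} holds, and $\D$ is closed under composition, then {\rm (B)} and {\rm (C)} hold.
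\end{enumerate}
\end{proposition}

\begin{proposition}\label{pr:loss}
Assume {\rm (A)--(C)}, and let $0\le e<q$ with $q$ an integer. Then neither composition $\D^{(e)}\times\D\to\D$ nor inversion $\D^{(e)}\to\D$ is $C^q$.
\end{proposition}

The spaces of \cite{MT1} all have $s_k=m+1+N-k$. The space $\A^{m,p}_{n,N}$ corresponds to $\rho=1$, $N<\nu<N+1$ and $L_k=0$, and $\A^{m,p}_{n,N;\ell}$ is the same with $L_k=k+\ell$. The space $\AH^{m,p}_{n,\nu}$ corresponds to $\rho=0$, integer $\nu$ and $L_k=0$; our $N$ is then the $N^*$ of \cite{MT1}. These definitions make sense for real $m$. Since $t_k<N+1-k$, condition (C) holds with strict inequality. The first half of (B) is clear, and for $L_k=k+\ell$ the second half reads $\ell\le1$. Thus we have:

\begin{corollary}\label{co:MT}
Let $d\ge1$ and let $m\ge1$ be real. The classes $\A\D^{m,p}_{n,N}$, $\AH\D^{m,p}_{n,N}$, and $\A\D^{m,p}_{n,N;\ell}$ with $-n\le\ell\le1$, are groups if and only if $m>1+d/p$. They are then topological groups, and composition and inversion are $C^q$ with a loss of exactly $q$ derivatives. If $d\ge2$, $N\ge2n+1$ and $\ell\ge2$, then $\A\D^{m,p}_{n,N;\ell}$ is not a group.
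\end{corollary}

We can also read off the optimal regularity of the coefficients.

\begin{corollary}\label{co:optimal}
Let $d\ge2$, $m>1+d/p$, and $L_k=0$ for all $k$. In each of the following cases $\D$ is a topological group, and it contains every group obtained from another choice of the $s_k$:
\begin{enumerate}
\item[(a)] $\rho=1$, $m\in\ZZ$, $\nu\notin\ZZ$, and $s_k=m+(\nu-k)/(n+1)$;
\item[(b)] $\rho=0$, $n=0$, and $s_k=m+N-k$.
\end{enumerate}
\end{corollary}

\noindent
Indeed, both choices satisfy (B) and (C). The first is minimal by (C), and the second by (B) and $s_N\ge m$. Finally, these groups contain the flows of their vector fields. For the spaces of \cite{MT1}, this was proved in \cite[Proposition 2.1]{MT2} under the standing assumption $m>3+d/p$.

\begin{corollary}\label{co:flow}
Assume {\rm (A)--(C)}. For a vector field $u\in C([0,T],X)$, the solution of $\dot\phi=u\circ\phi$, $\phi(0)=Id$, belongs to $C^1([0,T],\D)$.
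\end{corollary}

\section{Proof of the Boundedness of Composition (Proposition \ref{pr:bounded})}

The three lemmas in this section use only (A). Their constants depend on $\phi=Id+v$ only through upper bounds for $\|v\|_X$ and $\sup(1/\det D\phi)$. In particular, they are locally uniform in $\phi$.

\begin{lemma}\label{le:open}
For $v\in X$, the map $\phi=Id+v$ belongs to $\D$ if and only if $\det D\phi>0$ everywhere. The set $\D$ is open in $Id+X$. For $\phi\in\D$, the matrices $D\phi$ and $(D\phi)^{-1}$ have norm at most $C$ in $\M^{m-1}_0$, and $C^{-1}\x\le\langle\phi(x)\rangle\le C\x$.
\end{lemma}

\pf By (\ref{eq:XM}), $\phi$ is a proper $C^1$-map and $\det D\phi\to1$ at infinity. If $\det D\phi>0$, then $\phi$ is a diffeomorphism by Hadamard's theorem, and $\inf\det D\phi>0$. The last condition is open, because $\sup|Dv|\le C\|v\|_X$. The bound for $(D\phi)^{-1}$ follows from Cramer's rule and Lemma \ref{le:R}(c), (d). Thus $\phi$ is bi-Lipschitz. Together with $|\phi(0)|\le C\|v\|_X$, this gives the last claim.
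\done

\begin{lemma}\label{le:remainder}
For $\phi\in\D$, $0\le t\le m$ and $\mu\in\RR$, we have
\[
\|f\circ\phi\|_{\cR^t_\mu}+\|f\circ\phi^{-1}\|_{\cR^t_\mu}\le C\|f\|_{\cR^t_\mu}.
\]
\end{lemma}

\pf For $t=0$ and $t=1$ this is a change of variables, using Lemma \ref{le:open}. The case $0<t<1$ follows by interpolation. Now let $1<t\le m$, and assume the result for $t-1$ and all $\mu$. We have
\[
\nabla(f\circ\phi)=(\nabla f\circ\phi)\,D\phi,\qquad\nabla(f\circ\phi^{-1})=\big(\nabla f\,(D\phi)^{-1}\big)\circ\phi^{-1}.
\]
The matrices $(D\phi)^{\pm1}$ are multipliers on $\cR^{t-1}_{\mu+\rho}$. So both gradients are bounded in $\cR^{t-1}_{\mu+\rho}$, and Lemma \ref{le:R}(b) completes the induction.
\done

The next lemma is the source of condition (C). For $F\in W^{m,p}$, let
\[
K(h,F)=\inf\{\|F'\|_m+h\|F''\|_{m+1}:\ F=F'+F''\},
\]
and put $h_\la=\la^{-\beta-1}\le1$. This is the size of the displacement $v$ on the shell $|x|\approx\la$, relative to the size of the shell.

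\begin{lemma}\label{le:difference}
Let $\phi=Id+v$ with $v\in X$ and $|Dv|\le1/2$ in operator norm. Let $F\in W^{m,p}$ be supported in $\{1/2\le|x|\le2\}$, and let $V(x)=\sum_\la c_\la F(x/\la)$ with $|c_\la|\le\la^{-\gamma}$. Then, for every $\mu\in\RR$,
\[
\|V\circ\phi-V\|_{\cR^m_\mu}\le C\,\big\|\la^{\bar\mu-\gamma}\big(h_\la\|F\|_m+\kappa_\la^mK(h_\la,F)\big)\big\|_{\ell^p}.
\]
\end{lemma}

\pf Let $F''_\la$ be the convolution of $F$ with a standard mollifier supported in $|x|\le h_\la/4$, and let $F'_\la=F-F''_\la$. Both functions are supported in $\{1/4\le|x|\le4\}$. Since $m\ge1$, we have
\[
\|F'_\la\|_0+h_\la\|\nabla F''_\la\|_0\le Ch_\la\|F\|_m,\qquad
\|F'_\la\|_m+h_\la\|\nabla F''_\la\|_m\le CK(h_\la,F).
\]
The second inequality holds because its left side is subadditive in $F$ and is bounded both by $C\|F\|_m$ and by $Ch_\la\|F\|_{m+1}$.

Write $V=V'+V''$ accordingly. By Lemma \ref{le:synthesis}, the norms $\|V'\|_{\cR^m_\mu}$ and $\|\nabla V''\|_{\cR^m_{\mu-\beta}}$ are both bounded by the right side of the desired estimate. For the second norm, the factor $h_\la$ is the product of $\la^{-\beta}$ from the weight and $\la^{-1}$ from the derivative. Now Lemma \ref{le:remainder} gives $\|V'\circ\phi-V'\|_{\cR^m_\mu}\le C\|V'\|_{\cR^m_\mu}$. Next, the maps $\phi_\tau=Id+\tau v$, $0\le\tau\le1$, lie in $\D$ and satisfy $\det D\phi_\tau\ge2^{-d}$, and
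\[
V''\circ\phi-V''=\int_0^1(\nabla V''\circ\phi_\tau)\cdot v\,d\tau.
\]
By Lemmas \ref{le:R}(c) and \ref{le:remainder}, the norm of this in $\cR^m_\mu$ is at most $C\|v\|_{\M^m_\beta}\|\nabla V''\|_{\cR^m_{\mu-\beta}}$.
\done

\noindent{\bf Proof of Proposition \ref{pr:bounded}.}
Remainders are covered by Lemma \ref{le:remainder}. So let $U$ be as in (\ref{eq:term}), with $n\le k\le N$, $j\le L_k$ and $a\in W^{s_k,p}(S^{d-1})$. We must show that $U\circ\phi-U\in X_{k+1}$, with norm at most $C\|a\|_{s_k}$.

We first reduce to the case $|Dv|\le1/2$. Fix $Id+v_*\in\D$. By (\ref{eq:XM}), we can choose $R$ so that $\widetilde v=\chi(r/R)v$ satisfies $|D\widetilde v|\le1/2$ for all $v$ near $v_*$. The difference $U\circ(Id+v)-U\circ(Id+\widetilde v)$ is supported in $|x|\le2R$. By Lemmas \ref{le:term}(a) and \ref{le:remainder}, applied with $\bar\mu<0$, its norm in $\cR^m_\nu$ is at most $C\|a\|_{s_k}$. So we may replace $v$ by $\widetilde v$.

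Let $J=\lfloor(N-k)/(n+1)\rfloor$. Applying (B) $J$ times with $l=n$, we get $s_k\ge s_{k+J(n+1)}+J$. Also $k+(J+1)(n+1)\ge N+1>\sigma$. Thus
\begin{equation}\label{eq:J}
s_k\ge m+J,\qquad t_k\le\frac{\sigma-k}{n+1}<J+1.
\end{equation}
With $\phi_\tau=Id+\tau v$, Taylor's formula gives
\[
U\circ\phi-U=\sum_{1\le|\alpha|\le J}\frac{D^\alpha U\,v^\alpha}{\alpha!}
+\sum_{|\alpha|=J}\frac{J\,v^\alpha}{\alpha!}\int_0^1(1-\tau)^{J-1}\big(D^\alpha U\circ\phi_\tau-D^\alpha U\big)\,d\tau
\]
if $J\ge1$. The first sum is bounded in $X_{k+1}$ by Lemma \ref{le:product}(a). In the second sum, $v^\alpha\in\M^m_{J\beta}$. So, for every $J\ge0$, it suffices to prove
\begin{equation}\label{eq:goal}
\|D^\alpha U\circ\phi_\tau-D^\alpha U\|_{\cR^m_\mu}\le C\|a\|_{s_k}\quad\hbox{for }|\alpha|=J,\ \ \mu=\nu-J\beta,\ \ 0\le\tau\le1.
\end{equation}

We differentiate (\ref{eq:dyadic}). The function $D^\alpha U_0$ has compact support and is covered by Lemma \ref{le:remainder}. The other summands are constant multiples of functions $V$ as in Lemma \ref{le:difference}, with $F=D^\alpha F_i$ and $\gamma=k'+J$. Here $k'=k$ if $L_k=0$, and $k'=k-\e$ otherwise. Put
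\[
t'=\frac{\sigma-k'-(1-\rho)m}{\beta+1},
\]
so that $t'\to t_k$ as $\e\to0$. We compute
\[
\la^{\bar\mu-\gamma}h_\la=\la^{\sigma-k'-(J+1)(\beta+1)},\qquad\la^{\bar\mu-\gamma}\kappa_\la^m=h_\la^{J-t'}.
\]
By (\ref{eq:J}), the first sequence is in $\ell^p$ when $\e$ is small. It remains to show that
\begin{equation}\label{eq:Ksum}
\big\|h_\la^{J-t'}K(h_\la,F)\big\|_{\ell^p}\le C\|a\|_{s_k}.
\end{equation}

Suppose first that $s_k>m+t_k$. Let $\vartheta=\min(1,s_k-m-J)\in[0,1]$. By (\ref{eq:J}) we have $t_k-J<\vartheta$, and hence $t'-J<\vartheta$ for small $\e$. By (F1), or trivially if $\vartheta$ is $0$ or $1$, we have $K(h,F)\le Ch^\vartheta\|F\|_{m+\vartheta}$. This gives (\ref{eq:Ksum}).

Now suppose that the second alternative in (C) holds. Then $L_k=L_n=0$, so $t'=t_k$. By (\ref{eq:J}) and $t_k\notin\ZZ$, the number $\vartheta=t_k-J$ lies in $(0,1)$. Since $h_\la$ is a geometric sequence, the left side of (\ref{eq:Ksum}) is bounded by a constant times the norm of $F$ in
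\[
(W^{m,p},W^{m+1,p})_{\vartheta,p}=B^{m+\vartheta}_{p,p}=B^{s_k-J}_{p,p}.
\]
Since $p\ge2$ or $s_k\notin\ZZ$, we have $W^{s_k,p}\subset B^{s_k}_{p,p}$. As $F=D^\alpha F_i$ with $|\alpha|=J$, we again obtain (\ref{eq:Ksum}). This proves (\ref{eq:goal}).
\done

\section{Proof of Invertibility and Smoothness (Propositions \ref{pr:inverse} and \ref{pr:smooth})}

\noindent{\bf Proof of Proposition \ref{pr:inverse}.}
For $\phi=Id+v\in\D$, define $T_\phi u=u-u\circ\phi$. By Proposition \ref{pr:bounded}, $T_\phi$ is bounded on $X$, locally uniformly in $\phi$, and it maps $X_k$ into $X_{k+1}$ for $n\le k\le N$. Hence $T_\phi^{N+1-n}$ maps $X$ into $\cR^m_\nu$. For $u\in X$, let $g=\sum_{i=0}^{N-n}T_\phi^iu$. Then
\[
g\circ\phi=(I-T_\phi)g=u-T_\phi^{N+1-n}u.
\]
Composing with the diffeomorphism $\phi^{-1}$, we find
\begin{equation}\label{eq:Neumann}
u\circ\phi^{-1}=\sum_{i=0}^{N-n}T_\phi^iu+\big(T_\phi^{N+1-n}u\big)\circ\phi^{-1}.
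\end{equation}
By Lemma \ref{le:remainder}, the last summand is in $\cR^m_\nu$, with norm at most $C\|u\|_X$. This proves the estimate. Taking $u=v$, we get $\phi^{-1}-Id=-v\circ\phi^{-1}\in X$.
\done

\noindent{\bf Proof of Proposition \ref{pr:smooth}.}
Let $\cL_i$ be the space of bounded $i$-linear maps from vector fields in $X$ to $X$, with $\cL_0=X$. Define
\[
\Phi_i(u,\phi)(w_1,\dots,w_i)=(D^iu\circ\phi)(w_1,\dots,w_i)=\big[D^iu\,(w_1\circ\phi^{-1},\dots,w_i\circ\phi^{-1})\big]\circ\phi.
\]
By Propositions \ref{pr:bounded} and \ref{pr:inverse} and Lemma \ref{le:product}(b),
\begin{equation}\label{eq:Phi}
\|\Phi_i(u,\phi)\|_{\cL_i}\le C\|u\|_{X^{(i)}},
\end{equation}
with $C$ locally uniform in $\phi$. If $\rho=n=0<L_0$ and $i\ge1$, we have instead a locally uniform bound for each fixed $u\in Y$. For small $w\in X$, and for $u$ of class $C^{i+1}$ and $C^{i+2}$ respectively, we have pointwise
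\begin{align}
\Phi_i(u,\phi+w)-\Phi_i(u,\phi)&=\int_0^1\Phi_{i+1}(u,\phi+\tau w)\,w\,d\tau\label{eq:T1}\\
&=\Phi_{i+1}(u,\phi)\,w+\int_0^1(1-\tau)\,\Phi_{i+2}(u,\phi+\tau w)(w,w)\,d\tau.\label{eq:T2}
\end{align}
It follows in every case that, for $u\in Y$, the map $\phi\mapsto\Phi_i(u,\phi)$ is smooth and has derivative $\Phi_{i+1}(u,\phi)$. Since $Y$ is dense in $X$, (\ref{eq:Phi}) with $i=0$ shows that $\Phi_0(u,\phi)=u\circ\phi$ is continuous on $X\times\D$. Next, the identity
\[
\phi_*^{-1}-\phi^{-1}=(\phi_*^{-1}\circ\phi-Id)\circ\phi^{-1}
\]
and Proposition \ref{pr:inverse} show that $\phi^{-1}\to\phi_*^{-1}$ as $\phi\to\phi_*$. So inversion is continuous.

From now on we exclude the case $\rho=n=0<L_0$. Approximate $u\in X^{(q)}$ by elements of $Y$ and use (\ref{eq:Phi}). We find that $\Phi_i$ is continuous on $X^{(q)}\times\D$ for $i\le q$, and that its partial derivative in $\phi$ is $\Phi_{i+1}$ for $i<q$. Its partial derivative in $u$ is the operator $\Psi_i(\phi)=\Phi_i(\cdot,\phi):X^{(q)}\to\cL_i$. By (\ref{eq:Phi})--(\ref{eq:T2}), $\Psi_i$ is locally Lipschitz in the operator norm for $i\le q-1$, and it has derivative $\Psi_{i+1}$ for $i\le q-2$. Thus $\Psi_i$ is of class $C^{q-1-i}$. Downward induction on $i$ now shows that $\Phi_i$ is of class $C^{q-i}$. In particular, $\Phi_0$ is $C^q$.

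Finally, conditions (A)--(C) persist when $m$ and the $s_k$ are increased by the integer $q$. Indeed, $t_k$ is unchanged if $\rho=1$ and decreases if $\rho=0$. So $\D^{(q)}$ is a group. The map $(\phi,\psi)\mapsto\phi\circ\psi$ is $C^q$ on $\D^{(q)}\times\D$. At $(\phi,\phi^{-1})$, its partial derivative in $\psi$ is $w\mapsto(D\phi\circ\phi^{-1})w$. This has the inverse $w\mapsto D(\phi^{-1})w$, which is bounded on $X$ by Lemma \ref{le:product}(b), because $\phi^{-1}-Id\in X^{(1)}$. By the implicit function theorem, the solution $\psi=\phi^{-1}$ of $\phi\circ\psi=Id$ is a $C^q$-function of $\phi$.
\done

\begin{remark}\label{re:exceptional}
Let $\rho=n=0<L_0$ and $f(x)=\sum_{j\ge2}(j\log j)^{-1}2^{-j\nu}\eta(x-2^je_1)$, where $0\ne\eta\in C_0^\infty$ is supported in the unit ball. Then $f\in\cR^t_\nu$ for all $t$. The pointwise derivative of $f\circ\phi$ at $\phi=Id$ in the direction $\chi(r)\log r\,e_1$ is $\log r\,\partial_1f$. This function is negligible at order $N$ but is not in $\cR^0_\nu$, so it is not in $X$. Hence composition is not $C^1$ in this case.
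\end{remark}

\noindent{\bf Proof of Corollary \ref{co:flow}.}
Choose a closed ball ${\mathcal B}\subset X$ about $0$ such that $Id+{\mathcal B}\subset\D$ and the constant $C$ in Proposition \ref{pr:bounded} is uniform on $Id+{\mathcal B}$. Consider the Picard iterates
\[
v_0=0,\qquad v_{i+1}(t)=\int_{t_0}^tu(\tau)\circ(Id+v_i(\tau))\,d\tau.
\]
On an interval whose length is independent of $t_0$, they stay in ${\mathcal B}$ and are Lipschitz in $t$ with constant $C\max\|u\|_X$. Since $Du$ is bounded, $Id+v_i$ converges pointwise to the flow that starts at time $t_0$. By Remark \ref{re:integral}, this flow is a Lipschitz curve in $Id+{\mathcal B}$. By the continuity of composition and the integral equation, it is a $C^1$-curve. Composing finitely many such flows proves the result, since right translations are affine and continuous.
\done

\section{Proof of Sharpness (Propositions \ref{pr:necessary} and \ref{pr:loss})}

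We begin with the local construction behind the necessity of (A).

\begin{lemma}\label{le:collapse}
Let $1\le m\le1+d/p$ and $\delta>0$. There is a smooth orientation-preserving diffeomorphism $\phi=Id+u$, with $u$ supported in the unit ball $B$, such that $\|u\|_m\le\delta$ and $\|D(\phi^{-1})\|_{L^p(B)}\ge1/\delta$.
\end{lemma}

\pf Let $g=Q^{-1}\sum_{j=1}^Q\zeta_1(2^{j+1}x)$ and $u=-\tau x_1g(x)e_1$, where $0<\tau<1$. Since $0\le g\le1$ and $x_1\partial_1g\le0$, we have $\partial_1\phi^1\ge1-\tau$. So $\phi$ is a diffeomorphism.

Let $m_0=1+d/p$ and $p_*=\min(p,2)>1$. The function $E_j=x_1\zeta_1(2^{j+1}x)$ satisfies $\|E_j\|_t\le C2^{j(t-m_0)}$ for each integer $t\ge0$. Apply the $J$-method of interpolation \cite[Section 3.2]{BL} between $L^p$ and $W^{t,p}$, with an integer $t>m_0$. By (F1), we obtain
\[
\|u\|_m\le CQ^{-1}\Big\|\sum_{j=1}^QE_j\Big\|_{B^{m_0}_{p,p_*}}\le CQ^{1/p_*-1},
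\]
uniformly in $\tau$. Fix $Q$ so that this is at most $\delta$. On a ball $B'$ about $0$ that is independent of $\tau$, we have $\phi(x)=((1-\tau)x_1,x_2,\dots,x_d)$. Hence
\[
\int_{\phi(B')}|D(\phi^{-1})|^p\,dx\ge(1-\tau)^{1-p}|B'|\to\infty\quad\hbox{as }\tau\to1.
\]
Since $\phi(B')\subset B$, the lemma follows.
\done

\noindent{\bf Proof of Proposition \ref{pr:necessary}(a).}
Let $u=\sum_{j\ge1}u_j(x-4je_1)$, where $u_j$ is given by Lemma \ref{le:collapse} with $\delta=\delta_j$. Choose $\delta_j\le2^{-j}$ so small that the series converges in $\cR^m_\nu$. Then $\phi=Id+u\in\D$, and $\|D(\phi^{-1})\|_{L^p(4je_1+B)}\ge2^j$. But $X\subset\cR^1_\mu$ for $\bar\mu<0$, by Lemma \ref{le:term}(a). So for an element of $Id+X$, these norms grow at most polynomially in $j$. Thus $\phi^{-1}\notin\D$.
\done

Now let $d\ge2$, and allow complex-valued functions. Let $\Omega x=(-x_2,x_1,0,\dots,0)$, and let $\omega$ be the polar angle in the $(x_1,x_2)$-plane, so that $\partial_\omega=\Omega x\cdot\nabla$. For an integer $\xi\ge1$, put
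\[
P_\xi F(x)=\frac1{2\pi}\int_0^{2\pi}e^{-\ii\xi\tau}F(e^{\tau\Omega}x)\,d\tau.
\]
Fix a smooth function $b\not\equiv0$ on $S^{d-1}$ that satisfies $\partial_\omega b=0$ and vanishes near the set $\{\theta_1=\theta_2=0\}$. Let $a_\xi=b\,e^{\ii\xi\omega}$.

\begin{lemma}\label{le:modes}
With constants independent of $\xi$ and $\la$, we have
\[
\la^{\sigma-d/p}(\xi\kappa_\la)^m\|\zeta_\la P_\xi f\|_{L^p}\le C\la^\nu\|f^\la\|_m
\quad\hbox{and}\quad
C^{-1}\xi^s\le\|a_\xi\|_s\le C\xi^s\quad(s\ge0).
\]
\end{lemma}

\pf We have $P_\xi\partial_\omega=\ii\xi P_\xi$, and $P_\xi$ is a contraction on $L^p$ of any ball about $0$. For $0<\kappa\le1$ and integer $t\ge0$, this gives
\[
\|P_\xi F\|_{L^p(|x|\le2/\kappa)}\le\xi^{-t}\|\partial_\omega^tF\|_{L^p(|x|\le2/\kappa)}\le C(\xi\kappa)^{-t}\|F\|_t.
\]
By interpolation, the resulting bound for $P_\xi$ holds for all real $t\ge0$. Take $F=f^\la$ and $\kappa=\kappa_\la$. Since $\nu-\rho d/p=\sigma-d/p$, we get the first claim. Taking $F=\zeta a_\xi$ and $\kappa=1$ gives the lower bound for $\|a_\xi\|_s$. The upper bound is clear for integer $s$, and it follows in general by interpolation.
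\done

\noindent{\bf Proof of Proposition \ref{pr:necessary}(b).}
Fix $\phi\in\D$. Since $\D$ is open and closed under composition, $u\circ\phi=(Id+u)\circ\phi-\phi$ lies in $X$ for all small $u\in X$, and hence for all $u\in X$. By the closed graph theorem,
\begin{equation}\label{eq:closedgraph}
\|u\circ\phi\|_X\le C(\phi)\|u\|_X.
\end{equation}
We test this on $U_\xi=\chi(r)a_\xi(\theta)(\log r)^{L_k}r^{-k}$.

To prove (B), let $k,l\ge n$ with $k+l+1\le N$, and let $v=\chi(r/R)(\log r)^{L_l}r^{-l-1}\Omega x$. For large $R$ we have $\phi=Id+v\in\D$. By Taylor's formula,
\[
U_\xi\circ\phi=U_\xi+\ii\xi\,a_\xi(\theta)\frac{(\log r)^{L_k+L_l}}{r^{k+l+1}}+O(r^{-k-l-3/2})\quad\hbox{as }r\to\infty.
\]
Since $U_\xi\circ\phi\in X$, Lemma \ref{le:unique} shows that $L_k+L_l\le L_{k+l+1}$ and that $\ii\xi a_\xi$ is one of the coefficients of order $k+l+1$. By (\ref{eq:closedgraph}) and Lemma \ref{le:modes}, $\xi^{1+s_{k+l+1}}\le C\xi^{s_k}$ for all $\xi$. This proves (B).

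To prove (C), fix $k$. We may assume $t_k\ge0$, since $s_k\ge m$. Define $J$ as in Section 4, and note that (\ref{eq:J}) holds because of (B). We use the twist map
\[
\phi(x)=e^{h(r)\Omega}x,\qquad h(r)=\chi(r)(\log r)^{L_n}r^{-n-1}.
\]
It is a smooth orientation-preserving diffeomorphism, and $\phi-Id=\sum_{j\ge1}h^j\Omega^jx/j!$. For $r\ge2$, the $j$-th summand is a term of order $j(n+1)-1$ with log power $jL_n$ and a smooth coefficient. If this order is at most $N$, then (B) gives $jL_n\le L_{j(n+1)-1}$. The sum of the other summands has derivatives $D^\alpha$ of size $O(r^{-N-1+\e-|\alpha|})$ for all $\alpha$ and all $\e>0$, so it is in $\cR^m_\nu$. Thus $\phi\in\D$.

Now $U_\xi\circ\phi=e^{\ii\xi h}U_\xi$. By Lemma \ref{le:unique}, the remainder of this element of $X$ equals $E(\xi h)U_\xi$ for $r\ge2$, where
\[
E(z)=e^{\ii z}-\sum_{j=0}^J\frac{(\ii z)^j}{j!}.
\]
Apply (\ref{eq:closedgraph}) to a finite sum $\sum c_\xi U_\xi$, and apply Lemma \ref{le:modes} to the remainder of its composition with $\phi$. Since $\la^{\sigma-k}\kappa_\la^m=\la^{(n+1)t_k}$, we obtain
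\begin{equation}\label{eq:test}
\sum_{\la\ge4}\ \max_\xi\big(|c_\xi|\,I(\la,\xi)\big)^p\le C\Big\|\sum_\xi c_\xi a_\xi\Big\|_{s_k}^p,
\end{equation}
where
\[
I(\la,\xi)=\xi^m\la^{(n+1)t_k}(\log\la)^{L_k}\,\big\|\zeta(y)\,E\big(\xi h(\la|y|)\big)\big\|_{L^p(dy)}.
\]
We make three choices of the $c_\xi$.

First let $\xi_\la=\lfloor c_0/h(\la)\rfloor$, where $c_0>0$ is small and fixed. For large $\la$ and $1/2\le|y|\le2$, the number $\xi_\la h(\la|y|)$ is comparable to $c_0$. Since $E(z)\sim(\ii z)^{J+1}/(J+1)!$ as $z\to0$, the last factor in $I(\la,\xi_\la)$ is bounded below. Also $\la^{n+1}$ is comparable to $\xi_\la(\log\la)^{L_n}$. Hence, for large $\la$,
\begin{equation}\label{eq:lower}
I(\la,\xi_\la)\ge c\,\xi_\la^{m+t_k}(\log\la)^{L_k+t_kL_n}.
\end{equation}
With a single nonzero $c_\xi$, (\ref{eq:test}) gives $I(\la,\xi_\la)\le C\xi_\la^{s_k}$. Therefore $s_k\ge m+t_k$. From now on we suppose that $s_k=m+t_k$. Then we must also have $L_k+t_kL_n=0$.

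Secondly, suppose that $t_k\in\ZZ$. Then $t_k=J$ by (\ref{eq:J}). For fixed large $\la$, as $\xi\to\infty$,
\[
(\ii\xi)^{-J}E\big(\xi h(\la|y|)\big)\to-h(\la|y|)^J/J!\quad\hbox{weakly in }L^p(1/2<|y|<2).
\]
For $J\ge1$ the convergence is uniform. For $J=0$ it follows from the Riemann--Lebesgue lemma, since $h'(r)\ne0$ for large $r$. Hence $\liminf_{\xi\to\infty}\xi^{-s_k}I(\la,\xi)\ge c>0$, with $c$ independent of $\la$. But (\ref{eq:test}) with a single $\xi$ gives $\sum_\la(\xi^{-s_k}I(\la,\xi))^p\le C$, which contradicts Fatou's lemma. So $t_k\notin\ZZ$. In particular $t_k>0$, and therefore $L_k=L_n=0$.

Finally, suppose that $p<2$ and $s_k\in\ZZ$. Choose $Q$ large values of $\la$ for which the $\xi_\la$ are distinct. Put $c_{\xi_\la}=\xi_\la^{-s_k}$ for these values, and let all other $c_\xi$ vanish. By (\ref{eq:lower}), the left side of (\ref{eq:test}) is at least $cQ$. On the other hand, $W^{s_k,2}(S^{d-1})\subset W^{s_k,p}(S^{d-1})$. For a rotation-invariant inner product on $W^{s_k,2}(S^{d-1})$, the functions $\xi^{-s_k}a_\xi$ are orthogonal and bounded. So the right side of (\ref{eq:test}) is at most $CQ^{p/2}$. This is impossible for large $Q$, and (C) is proved.
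\done

\noindent{\bf Proof of Proposition \ref{pr:loss}.}
Choose a compactly supported vector field $u\in W^{m+e,p}\setminus W^{m+q,p}$, so small that $\phi=Id+u\in\D^{(e)}$. By Lemma \ref{le:remainder} for $\D^{(e)}$, we also have $\phi^{-1}=Id-u\circ\phi^{-1}\in\D^{(e)}$. Let $B$ be an open ball containing the support of $u$. Given $y\in\RR^d$, choose $w\in C_0^\infty$ with $w=y$ on a neighborhood of $\overline B$. For $x\in B$ and small $\tau$,
\[
\phi\circ(Id+\tau w)(x)=\phi(x+\tau y),\qquad(\phi^{-1}+\tau w)^{-1}(x)=\phi(x-\tau y).
\]
If either map in the proposition were $C^q$, then differentiating $q$ times at $\tau=0$ would give $(y\cdot\nabla)^qu\in W^{m,p}$ for every $y$. By polarization, $u\in W^{m+q,p}$, which is a contradiction.
\done

\appendix
\section{Proofs of Lemmas \ref{le:R} and \ref{le:synthesis}}

\noindent{\bf Proof of Lemma \ref{le:R}.}
Let $\widetilde\zeta_\la=\zeta_{\la/2}+\zeta_\la+\zeta_{2\la}$, with $\zeta_{1/2}=0$, so that $\widetilde\zeta_\la=1$ on the support of $\zeta_\la$. Put $\widetilde f^\la=(\widetilde\zeta_\la f)(\la^\rho\,\cdot)$. The functions $\zeta_\la(\la^\rho\,\cdot)$ and $\widetilde\zeta_\la(\la^\rho\,\cdot)$ are bounded in $C_b^\infty$, uniformly in $\la$. Dilation by a fixed factor is bounded on $W^{t,p}$ and on $M^s$. Hence replacing $f^\la$ by $\widetilde f^\la$ gives equivalent norms on $\cR^t_\mu$ and $\M^s_\mu$.

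(a) The map $f\mapsto(\la^\mu f^\la)$ embeds $\cR^t_\mu$ isometrically in $\ell^p(W^{t,p})$. It has the bounded left inverse $(F_\la)\mapsto\sum\la^{-\mu}\widetilde\zeta_\la\,F_\la(\la^{-\rho}\,\cdot)$, which does not depend on $t$. So reflexivity and density are inherited from $\ell^p(W^{t,p})$. The interpolation formula follows from $(\ell^p(L^p),\ell^p(W^{1,p}))_{t,p}=\ell^p(W^{t,p})$; see \cite[Sections 1.2.4 and 1.18.1]{T}.

(b) We use that $\|F\|_{t+1}$ is equivalent to $\|F\|_t+\|\nabla F\|_t$, together with
\[
\nabla(f^\la)=\la^\rho(\nabla f)^\la+\nabla\big(\zeta_\la(\la^\rho\,\cdot)\big)\,\widetilde f^\la.
\]
Formula (\ref{eq:R-integer}) is a change of variables for order $0$, and it then follows for every integer order by induction.

(c) We have $(gf)^\la=\widetilde g^\la f^\la$, so the product estimates follow from (F2). The pointwise bounds follow from $W^{s,p}\subset M^s\subset L^\infty$ and the fact that an $\ell^p$-sequence tends to zero.

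(d) Choose $\Theta\in C^\infty(\RR)$ with $\Theta(y)=1/y$ for $y\ge c$. Then $(1/g)^\la=\zeta_\la(\la^\rho\,\cdot)\,\Theta(\widetilde g^\la)$, and (F2) applies.
\done

\noindent{\bf Proof of Lemma \ref{le:synthesis}.}
For $t>0$, let $[F]_t$ be the seminorm of top order in $W^{t,p}$. Then $[F(\kappa\,\cdot)]_t=\kappa^{t-d/p}[F]_t$, and $\|F\|_t$ is equivalent to $\|F\|_0+[F]_t$. The same equivalence on balls gives $\|F\|_{M^s}\le C(\sup|F|+[F]_s)$. Hence, for $0<\kappa\le8$,
\[
\|F(\kappa\,\cdot)\|_t\le C\kappa^{-d/p}\big(\|F\|_0+\kappa^t\|F\|_t\big),\qquad\|F(\kappa\,\cdot)\|_{M^s}\le C\|F\|_s.
\]
Now $g^\la$ is the product of $\zeta_\la(\la^\rho\,\cdot)$ with the sum of the functions $F_{\la'}(\kappa\,\cdot)$ over $\la/8\le\la'\le8\la$, where $\kappa=\la^\rho/\la'$ is comparable to $\kappa_{\la'}$. Since $\la^\mu\kappa_\la^{-d/p}=\la^{\bar\mu}$, both estimates follow.
\done

\end{document}
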